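\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title{Cocycle Invariants Classify Handlebody-Links up to Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple conjugation quandle (MCQ) is a union of groups with a compatible quandle operation. Carter, Ishii, Saito and Tanaka showed that its $2$-cocycles give invariants of handlebody-links. In this paper, the strength of these invariants is determined. Two handlebody-links with the same number of components have the same set of values for every cocycle if and only if they become equivalent after unknotted handles are added. One real-valued cocycle of one countable MCQ suffices. It follows that the invariants are complete for handlebody-links with boundary-irreducible exterior and for handlebody-knots of genus at most two. In each higher genus we give inequivalent handlebody-knots that no finite MCQ distinguishes. Finite MCQs are shown to determine hyperbolic handlebody-knots, but not to suffice for the classification up to stabilization.
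\end{abstract}

\section{Introduction}

In this paper, we determine how much of a handlebody-link is recorded by the cocycle invariants of multiple conjugation quandles.

The knot quandle \cite{Joyce,Matveev} determines an oriented knot up to its reversed mirror image, and Eisermann \cite{E1} removed this ambiguity by means of a class in its second homology. Recently Biswas and Singh \cite{BS} proved that his coloring polynomials \cite{E2}, taken over all finite groups, determine oriented knots. Their proof uses Xu's theorem on profinite rigidity \cite{Xu}. Colorings of links by finite quandles were related to profinite completions by Darn\'e \cite{Darne}.

For handlebody-links, cocycle invariants were obtained from $G$-families of quandles in \cite{IIJO}, and multiple conjugation quandles (MCQs) were introduced in \cite{IshiiMCQ}. Carter, Ishii, Saito and Tanaka \cite{CIST} constructed a homology theory for MCQs. Their main topological theorem states that the resulting multisets $\cH(L)$ and $\Phi_\theta(L)$ are invariants of a handlebody-link $L$. It leaves open which links they distinguish. A complete invariant of another kind was given by Bellettini, Paolini and Wang \cite{BPW}. It is a diagram of groups, considered up to isomorphism, that contains the whole fundamental group of each boundary surface. The MCQs used below retain only the image of this group in the link group. Kurihara \cite{Kurihara} studied surfaces in $S^3$ through handlebody-links up to stabilization, that is, up to adding unknotted handles, and obtained invariants of such classes from $G$-families.

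We show that stable equivalence is exactly the relation detected by the values of the invariants of \cite{CIST}. For handlebody-links with the same number of components, the sets of values agree for all MCQs and all cocycles if and only if the links are stably equivalent. Moreover, a single cocycle can be used for all links (Theorem~\ref{thm:main}). The definitions are recalled in Section~\ref{sec:def}, and the effect of stabilization is computed in Section~\ref{sec:stab}. The cocycles are constructed in Section~\ref{sec:cocycle}. Stable classes are described topologically in Section~\ref{sec:core}, and the theorem is proved in Section~\ref{sec:class}.

It is natural to ask whether stabilization can be removed from the statement, and whether finite MCQs are enough. Both answers are negative in general. In Section~\ref{sec:genus} we show that the invariants determine $L$ itself when its exterior has incompressible boundary, when $L$ is a classical link, and when $L$ is a handlebody-knot of genus two (Theorem~\ref{thm:complete}). For each $g\ge3$ we construct inequivalent handlebody-knots of genus $g$ that have the same sets of values for all MCQs and the same multisets for all finite ones (Theorem~\ref{thm:genus}). In Section~\ref{sec:finite} we show that finite MCQs determine hyperbolic handlebody-knots (Theorem~\ref{thm:hyp}, the only place where \cite{Xu} is used), but do not determine the stable class of every link (Theorem~\ref{thm:finite}). Finally, Section~\ref{sec:open} records what is left open.

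\section{Multiple conjugation quandles and cocycle invariants}\label{sec:def}

First, we recall what is needed from \cite{CIST}. An \textit{MCQ} is a disjoint union of groups $X=\coprod_{\lambda\in\Lambda}G_\lambda$ with an operation $*$ such that
\begin{gather*}
a*b=b^{-1}ab,\qquad x*e_\lambda=x,\qquad x*(ab)=(x*a)*b,\\
(x*y)*z=(x*z)*(y*z),\qquad (ab)*x=(a*x)(b*x)
\end{gather*}
for $a,b\in G_\lambda$ and $x,y,z\in X$. Here $e_\lambda$ is the identity of $G_\lambda$. Each map ${}*x$ carries $G_\lambda$ isomorphically onto some $G_\mu$, so that $X$ acts on $\Lambda$. An \textit{$X$-set} is a non-empty set $Y$ with a map $*:Y\times X\to Y$ satisfying the second, third and fourth identities for $x\in Y$. When $Y$ is a point, it is omitted from the notation.

The complex $C_*(X)_Y$ is defined in \cite[Section 3]{CIST}, and its homology is denoted by $H_*(X)_Y$. The group $C_2(X)_Y$ is generated by symbols $\br y\br a\br b$, and $\br y\br{a,b}$ with $a,b$ in the same group. We use the following boundaries:
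\begin{align}
\partial(\br y\br{a,b,c})&=\br{y*a}\br{b,c}-\br y\br{ab,c}+\br y\br{a,bc}-\br y\br{a,b},\label{d1}\\
\partial(\br y\br a\br{b,c})&=\br{y*a}\br{b,c}-\br y\br{b,c}-\br{y*b}\br{a*b}\br c\notag\\
&\qquad+\br y\br a\br{bc}-\br y\br a\br b,\label{d2}\\
\partial(\br y\br{a,b}\br c)&=\br{y*a}\br b\br c-\br y\br{ab}\br c+\br y\br a\br c\notag\\
&\qquad+\br{y*c}\br{a*c,b*c}-\br y\br{a,b}.\label{d3}
\end{align}
By \cite[Section 4]{CIST}, a map $\theta$ with values in an abelian group $A$ is a $2$-cocycle of $C^*(X;A)$ if and only if $X\times A$ is an MCQ under
\begin{equation}\label{ext}
(a,s)*(b,t)=(a*b,\,s+\theta(\br a\br b)),\quad (a,s)(b,t)=(ab,\,s+t+\theta(\br{a,b})).
\end{equation}

A \textit{handlebody-link} $L=L_1\cup\dots\cup L_n\subset S^3$ is a disjoint union of handlebodies of positive genus. Its \textit{total genus} is the sum of their genera. Two such links are \textit{equivalent} if an orientation-preserving homeomorphism of $S^3$ carries one onto the other. We present $L$ by a diagram $D$ of a trivalent spine, oriented without sources or sinks.

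A coloring $C$ assigns elements of $X$ to arcs and elements of $Y$ to regions. We state the rules with all strands directed downward.
\begin{itemize}
\item Passing a strand colored $a$ from left to right changes the color $y$ of a region to $y*a$.
\item At a positive crossing, the colors $(a,b)$ on top become $(b,a*b)$ at the bottom, and $b$ is the over-arc. The local chain is $\br y\br a\br b$, where $y$ is the color of the leftmost region.
\item At a merging vertex, colors $(a,b)$ from one group become $ab$. The local chain is $\br y\br{a,b}$.
\item Negative crossings and splitting vertices are the reflections of these in a horizontal line, again directed downward. They have the same colors and the opposite local chains.
\end{itemize}
The sum $W(D;C)$ of the local chains is a cycle. It is shown in \cite[Section 5]{CIST} that each oriented Reidemeister move for handlebody-links induces a bijection of colorings that preserves $[W(D;C)]$. Hence the multisets
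\[ \cH(L)=\{[W(D;C)]\in H_2(X)_Y\}_C,\qquad \Phi_\theta(L)=\{\theta(W(D;C))\}_C \]
are invariants of $L$, once the cores of the genus one components are oriented. The \textit{support} of a multiset is its underlying set.

The colorings by a union of two trivial groups number $2^n$, and those by the group $\Z/2$ number $2^g$, where $g$ is the total genus. Thus the multisets for finite MCQs determine $n$ and $g$.

\section{Stabilization}\label{sec:stab}

A \textit{stabilization} of $L$ adds a small unknotted $1$-handle to one component. Two handlebody-links are \textit{stably equivalent} if they become equivalent after each is stabilized finitely many times. In a diagram, a stabilization joins a small loop to an arc $\alpha$ by a short stem, which we direct towards $\alpha$. Let $D^+$ be the resulting diagram. The following is the MCQ form of the behavior used in \cite{Kurihara}.

\begin{lemma}\label{lem:stab}
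The colorings of $D^+$ correspond bijectively to the pairs $(C,g)$, where $C$ is a coloring of $D$ and $g$ lies in the group $G_\lambda$ containing $C(\alpha)$. The homology class of the coloring $(C,g)$ is $[W(D;C)]$.
\end{lemma}

\begin{proof}
Let $g$ be the color of the loop. The rule at its vertex forces the color of the stem to be $e=e_\lambda$. So the two halves of $\alpha$ have the same color, and $g\in G_\lambda$ is arbitrary. By \eqref{d1},
\[ \partial(\br y\br{a,e,e})=\br{y*a}\br{e,e}-\br y\br{a,e},\quad
\partial(\br y\br{e,e,a})=\br y\br{e,a}-\br y\br{e,e}. \]
Hence, modulo boundaries, each new vertex contributes $\pm\br{y_0}\br{e,e}$, where $y_0$ is the color of the region on both sides of the stem. One vertex is merging and the other is splitting, so the two terms cancel.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $L$ and $L'$ be stably equivalent.
\begin{itemize}
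\item[(1)] For all $X$ and $Y$, the multisets $\cH(L)$ and $\cH(L')$ have the same support.
\item[(2)] If the stable equivalence pairs components of equal genus, and every $G_\lambda$ is finite, then $\cH(L)=\cH(L')$.
\end{itemize}
\end{proposition}

\begin{proof}
Stabilize every component at least once, so that no core orientations remain. Then (1) follows from Lemma~\ref{lem:stab} and the invariance of $\cH$.

For (2), stabilize $L_i$ and its partner $L_i'$ the same number $k_i\ge1$ of times, so that the links become equivalent and their components have pairwise different genera. Any sequence of moves between the stabilized diagrams then respects the numbering. Fix orbits $O_1,\dots,O_n$ of $X$ on $\Lambda$ and a homology class. Count the colorings in this class that color the $i$th component by groups indexed by $O_i$. The count is preserved by moves. The stabilizations multiply it by $\prod_i|G_{\lambda_i}|^{k_i}$, where $\lambda_i\in O_i$. We cancel this finite factor and sum over the orbits.
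\end{proof}

In particular, the supports, and the multisets for finite MCQs, do not depend on the core orientations. We disregard these orientations from now on.

\section{Cocycles from peripheral subgroups}\label{sec:cocycle}

In this section we construct cocycles that measure the degree of a coloring on the boundary of $L$. The construction adapts Joyce's coset quandles \cite{Joyce} and Eisermann's evaluation of the longitude by a central extension \cite{E1,E2}.

A \textit{system} $\cS=(\Gamma,(P_j,N_j)_{j\in J})$ is a group $\Gamma$ with subgroups $N_j\trianglelefteq P_j\le\Gamma$. Let $\Lambda=\coprod_jP_j\backslash\Gamma$. For $\lambda=P_jg$, put $G_\lambda=g^{-1}N_jg$; this is a normal subgroup of the stabilizer of $\lambda$. The group $\Gamma$ acts on
\[ X(\cS)=\coprod_{\lambda\in\Lambda}\{\lambda\}\times G_\lambda \]
by $(\lambda,a)h=(\lambda h,h^{-1}ah)$, and $x*(\mu,b):=xb$ makes $X(\cS)$ an MCQ. We fix a representative $g_\lambda$ of each coset $\lambda$.

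Let $A(\cS)=\bigoplus_jH_2(P_j;\Z)$. By the universal coefficient theorem, each $P_j$ has a central extension $\tilde P_j$ by $A(\cS)$ whose class evaluates on $H_2(P_j;\Z)$ as the inclusion. Let $\tilde N_j$ be the preimage of $N_j$, and put
\[ \tilde X=\coprod_j(\tilde N_j\times\Gamma)/\!\sim,\qquad (\tilde a,pg)\sim(\tilde p^{-1}\tilde a\tilde p,g), \]
where $\tilde p$ is any lift of $p\in P_j$. The map $[\tilde a,g]\mapsto(P_jg,g^{-1}ag)$ sends $\tilde X$ onto $X(\cS)$, and $A(\cS)$ acts simply transitively on its fibers. The group $\Gamma$ acts on $\tilde X$ through the second coordinate. Define
\[ [\tilde a,g][\tilde b,g]=[\tilde a\tilde b,g],\qquad x*[\tilde b,g]=x\,(g^{-1}bg). \]
Then $[\tilde a,g]*[\tilde b,g]=[\tilde a,bg]=[\tilde b^{-1}\tilde a\tilde b,g]$, which is the first MCQ axiom. The others hold because the projection to $X(\cS)$ is equivariant and $\Gamma$ acts by isomorphisms between the groups. A section $s:X(\cS)\to\tilde X$ puts the operations in the form \eqref{ext}, and so defines a $2$-cocycle $\theta_\cS$ with values in $A(\cS)$.

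For a handlebody-link $L$ with exterior $E$, let $\pi=\pi_1E$ and $\Sigma_i=\partial L_i$, with the boundary orientation. Join each $\Sigma_i$ to the base point by a path. Let $P_i$ be the image of $\pi_1\Sigma_i$ in $\pi$, and $N_i$ the image of $\ker(\pi_1\Sigma_i\to\pi_1L_i)$. Let $z_i\in H_2(P_i;\Z)$ be the image of $[\Sigma_i]$. We write $\cS(L)=(\pi,(P_i,N_i)_i)$.

\begin{proposition}\label{prop:formula}
Let $\cS=(\Gamma,(P'_j,N'_j)_j)$ be a system. The colorings of a diagram of $L$ by $X(\cS)$ correspond bijectively to the tuples $(\rho,\lambda_1,\dots,\lambda_n)$ with the following property: $\rho:\pi\to\Gamma$ is a homomorphism, $\lambda_i$ is a coset of some $P'_{j(i)}$, and $\rho_i:=g_{\lambda_i}\rho(\cdot)g_{\lambda_i}^{-1}$ satisfies
\[ \rho_i(P_i)\subset P'_{j(i)},\qquad \rho_i(N_i)\subset N'_{j(i)}. \]
Up to a universal sign, which we absorb into $\theta_\cS$,
\[ \theta_\cS(W(D;C))=\sum_{i=1}^n(\rho_i)_*z_i\in A(\cS). \]
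\end{proposition}

\begin{proof}
Push the spine up to the top of $\partial L$. Subdivide it by points, including its vertices, so that each arc contains a point and each segment contains at most one undercrossing. This gives a cell structure on $\partial L$. Its $1$-cells are the segments, one meridian at each point that is not a vertex, and three meridians at each vertex. Its $2$-cells are a square $m\,t\,m'^{-1}t^{-1}$ for each oriented segment $t$, and a triangle $m_am_bm_{ab}^{-1}$ for each vertex. Join the points vertically to a base point above the diagram. Then the meridians are Wirtinger generators. A segment represents $1$ if it has no undercrossing. Otherwise it represents the generator of the over-arc, raised to the sign of the crossing.

The $\Gamma$-coordinates of a coloring satisfy the Wirtinger relations, so they define $\rho$. The $\Lambda$-coordinates give cosets $\lambda(v)$ at the points, such that $\lambda(v')=\lambda(v)\rho(t)$ for a segment $t$ from $v$ to $v'$, and $\rho(m)\in G_{\lambda(v)}$ for a meridian $m$ at $v$. Let $\lambda_i$ be the coset at the base point of $\Sigma_i$. Meridians normally generate $\ker(\pi_1\Sigma_i\to\pi_1L_i)$. Hence $\rho(P_i)$ fixes $\lambda_i$ and $\rho(N_i)\subset G_{\lambda_i}$, as required. Conversely, under these conditions $\lambda_i$ can be transported consistently along the segments, and this gives a coloring.

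To compute $(\rho_i)_*z_i$, label each $1$-cell $t$ of $\Sigma_i$ from $v$ to $v'$ by $g_{\lambda(v)}\rho(t)g_{\lambda(v')}^{-1}\in P'_{j(i)}$. These labels represent $\rho_i$ on $\pi_1\Sigma_i$. Lift them to $\tilde P'_{j(i)}$. The lift $\tilde t$ for a segment is arbitrary. For a meridian colored $x$ at $v$, use the lift $\hat x$ with $s(x)=[\hat x,g_{\lambda(v)}]$. The product of the lifts around a $2$-cell lies in $A(\cS)$, and the resulting cochain represents the pullback of the extension class.

On a triangle this cochain has the value $\theta_\cS(\br{a,b})$. For a square with end colors $x$ and $x'$ we have $s(x)\rho(t)=[\tilde t^{-1}\hat x\tilde t,g_{\lambda(v')}]$. So its value is the difference of $s(x)\rho(t)$ and $s(x')$ in their common fiber. This is $0$ if $t$ has no undercrossing, and is the value of $\theta_\cS$ on the local chain of the crossing otherwise.

Finally, the sum of all squares of $\Sigma_i$, plus the merging triangles, minus the splitting triangles, is a fundamental cycle. Its orientation is the one given by the meridian followed by the direction of the spine. It therefore differs from the boundary orientation by a sign that is independent of $L$ and $i$. Evaluation on this cycle gives the formula.
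\end{proof}

\begin{definition}
We say that $L$ \textit{dominates} $L'$ if $L$ has a coloring by $X(\cS(L'))$ on which $\theta_{\cS(L')}$ takes the value $z(L'):=\sum_jz'_j$.
\end{definition}

\section{Cores of handlebody-links}\label{sec:core}

In this section we describe stable equivalence without diagrams. Suppose first that $L$ is non-split, so that $E$ is irreducible. By \cite[Theorem 2.1]{Bonahon}, $E$ contains disjoint compression bodies $B_1,\dots,B_n$, with $\partial_+B_i=\Sigma_i$ and no spheres in $\partial_-B_i$, such that the closure $Q$ of $E-\bigcup B_i$ is irreducible and has incompressible boundary. They are unique up to isotopy. We call $Q$ the \textit{core} of $L$. It may be disconnected, and it is empty exactly when $E$ is a handlebody. The manifolds $V_i=L_i\cup B_i$ are the closures of the components of $S^3-Q$, and $(L_i,B_i)$ is a Heegaard splitting of $V_i$.

\begin{lemma}\label{lem:core}
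Two non-split handlebody-links are stably equivalent if and only if an orientation-preserving homeomorphism of $S^3$ carries one core onto the other. The stable equivalence can be chosen to pair the components as the homeomorphism pairs the $V_i$.
\end{lemma}

\begin{proof}
A stabilization of $L_i$ is a stabilization of the splitting $(L_i,B_i)$, so it does not change the core. Conversely, suppose that the cores coincide. We then have two Heegaard splittings of each $V_i$, both with all of $\partial V_i$ on one side. By the Reidemeister--Singer theorem (see \cite{Sch}), they are isotopic after stabilization.
\end{proof}

A general $L$ is the split union of its maximal non-split sublinks. Two links are (stably) equivalent if and only if these sublinks can be paired (stably) equivalently. We place each sublink in its own copy of $S^3$, and form $Q$, $B_i$ and $V_i$ there. Let $\mathcal F$ be the set of all boundary components of all these cores, oriented as boundaries of the $V_i$. They have positive genus.

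We call the components of the cores \textit{black pieces}, and the prime summands of those $V_i$ that are not $S^3$ \textit{white pieces}. Each piece embeds in $S^3$, is irreducible and has non-empty boundary, so it is aspherical. Each $S\in\mathcal F$ lies in the boundary of one black piece and one white piece. Since $\partial Q$ is incompressible in $Q$ and in the $B_i$, van Kampen's theorem gives the following.
\begin{itemize}
\item[(a)] $P_i=\pi_1B_i$ is the free product of the groups $\pi_1S$, for $S\subset\partial V_i$, and a free group. Moreover $z_i=\sum_{S\subset\partial V_i}[S]$.
\item[(b)] $P_i/N_i=\pi_1V_i$ is the free product of the groups of the white pieces of $V_i$.
\item[(c)] $\pi$ is the free product of the groups of the black pieces and a free group.
\end{itemize}

\section{Classification up to stabilization}\label{sec:class}

The goal of this section is to show that mutual domination implies stable equivalence. In the next three statements, $L$ and $L'$ dominate each other, and primes refer to $L'$. We fix a coloring $(\rho,\lambda_1,\dots,\lambda_n)$ by which $L$ dominates $L'$, with $\rho_i:P_i\to P'_{j(i)}$ as in Proposition~\ref{prop:formula}.

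\begin{lemma}\label{lem:surf}
There are a bijection $\sigma:\mathcal F\to\mathcal F'$ and orientation-preserving homeomorphisms $h_S:S\to\sigma S$ with the following property. If $S\subset\partial V_i$, then $\sigma S\subset\partial V'_{j(i)}$, and $\rho_i|_{\pi_1S}$ is conjugate in $P'_{j(i)}$ to $(h_S)_*$.
\end{lemma}

\begin{proof}
By (a), $A(\cS(L'))$ is free abelian with basis $\mathcal F'$. For $S\subset\partial V_i$, write $(\rho_i)_*[S]=\sum_{S'}d(S,S')[S']$. Domination says that
\begin{equation}\label{deg}
\sum_{S\in\mathcal F}d(S,S')=1\qquad\text{for every }S'\in\mathcal F'.
\end{equation}
The homomorphism $\rho_i$ gives a map from $S$ to a wedge of surfaces and circles. On the sum of the spaces $H^1(S';\mathbb Q)$ with $d(S,S')\ne0$, the cup product form of $S$ pulls back to the orthogonal sum of the forms of the $S'$, multiplied by $d(S,S')$. This form is non-degenerate. So this sum injects into $H^1(S;\mathbb Q)$, and the genera satisfy
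\begin{equation}\label{gen}
\sum_{S':\,d(S,S')\neq0}g(S')\le g(S).
\end{equation}
By \eqref{deg}, every $S'$ occurs in \eqref{gen} for some $S$. Thus the total genus of $\mathcal F'$ is at most that of $\mathcal F$. By symmetry they are equal. Consequently every $S'$ occurs exactly once, with $d(S,S')=1$, and \eqref{gen} is always an equality. Since $g(S)>0$, each $S$ has at least one partner $S'$, and $|\mathcal F|\le|\mathcal F'|$. By symmetry again, each $S$ has exactly one partner $\sigma S$, and it has the same genus.

The composite of $\rho_i|_{\pi_1S}$ with the retraction $P'_{j(i)}\to\pi_1(\sigma S)$ has degree one, so it is onto. Surface groups are Hopfian, so it is an isomorphism. Thus $\rho_i(\pi_1S)$ is freely indecomposable and not cyclic. By the Kurosh theorem it lies in a conjugate of a surface factor. That factor is $\pi_1(\sigma S)$, because the retraction kills the others. After conjugation, $\rho_i$ is therefore an isomorphism $\pi_1S\to\pi_1(\sigma S)$ of degree one. The Dehn--Nielsen theorem gives $h_S$.
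\end{proof}

We use Waldhausen's theorem \cite{W1} in the following form \cite[Theorem 13.6]{Hempel}, which allows compressible boundary. Suppose that a map between compact oriented irreducible $3$-manifolds with non-empty boundary is an isomorphism on $\pi_1$, and restricts to an orientation-preserving homeomorphism of the boundaries. Then it is homotopic to a homeomorphism, relative to the boundary.

\begin{lemma}\label{lem:piece}
There is a bijection $M\mapsto M'$ between the pieces of $L$ and $L'$, preserving black and white, such that $\sigma(\partial M)=\partial M'$ and the maps $h_S$ extend to a homeomorphism $M\to M'$.
\end{lemma}

\begin{proof}
If $M$ is black, put $\Pi=\pi'$. If $M$ is a white piece of $V_i$, put $\Pi=\pi_1V'_{j(i)}$. By (b) and (c), $\rho$ or $\rho_i$ induces a homomorphism $\pi_1M\to\Pi$, and a wedge $Z$ of pieces of $L'$ and circles is a $K(\Pi,1)$. We obtain a map $M\to Z$. By Lemma~\ref{lem:surf}, it can be homotoped to equal $h_S$ on each $S\subset\partial M$. Hence $\sum_{S\subset\partial M}[\sigma S]=0$ in $H_2(Z)$.

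In a connected oriented $3$-manifold, the only homological relations among the boundary components are the multiples of their sum. So $\sigma(\partial M)$ is a non-empty union of entire boundaries of pieces of the same kind. As $\sigma$ is a bijection, $L'$ has at least as many pieces of each kind as $L$. By symmetry the numbers agree, and $\sigma(\partial M)=\partial M'$ for a single piece $M'$.

Composing with the retraction $Z\to M'$, we get a map $f_M:M\to M'$ that extends the $h_S$. It has degree one, so it is onto on $\pi_1$. The domination of $L$ by $L'$ gives such a bijection and such maps in the other direction. The composite of the two bijections has finite order. Therefore $(f_M)_*$ is the first factor of a composite epimorphism $\pi_1M\to\pi_1M$. This group is finitely generated and residually finite (see \cite{AFW}), hence Hopfian. So $(f_M)_*$ is an isomorphism, and Waldhausen's theorem applies.
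\end{proof}

\begin{proposition}\label{prop:rigid}
If $L$ and $L'$ have the same number of components, then they are stably equivalent.
\end{proposition}

\begin{proof}
The bijection $\sigma$ carries each non-empty $\partial V_i$ into $\partial V'_{j(i)}$. Hence $L$ has at least as many $V_i$ with non-empty boundary as $L'$. By symmetry the numbers agree, and $\sigma(\partial V_i)=\partial V'_{j(i)}$. The homeomorphisms of Lemma~\ref{lem:piece} preserve orientation. Taking connected sums of those for the white pieces, we get homeomorphisms $V_i\to V'_{j(i)}$ that extend the $h_S$. Glue them along $\mathcal F$ to those for the black pieces.

The result is an orientation-preserving homeomorphism between two disjoint unions of $3$-spheres, one sphere for each non-split sublink with non-empty core. It carries cores to cores. By Lemma~\ref{lem:core}, these sublinks are stably equivalent in pairs. Each remaining sublink has one component and empty core. There are equally many of them in $L$ and $L'$, and they are all stably equivalent.
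\end{proof}

Choose one representative $L$ of each of the countably many equivalence classes of handlebody-links. Let $\cS_\infty$ be the system whose group is the restricted direct product of the groups $\pi(L)$, with all the pairs $(P_i,N_i)$ of all these $L$ as subgroups. Then $X_\infty:=X(\cS_\infty)$ is countable. By (a), $A(\cS_\infty)$ is free abelian of countable rank. We embed it in $\R$, and regard $\theta_\infty:=\theta_{\cS_\infty}$ as a real-valued cocycle. We now have the main theorem.

\begin{theorem}\label{thm:main}
For handlebody-links $L$ and $L'$ with the same number of components, the following are equivalent.
\begin{itemize}
\item[(1)] $L$ and $L'$ are stably equivalent.
\item[(2)] $\cH(L)$ and $\cH(L')$ have the same support for every MCQ $X$ and every $X$-set $Y$.
\item[(3)] $\Phi_{\theta_\infty}(L)$ and $\Phi_{\theta_\infty}(L')$ are supported on the same subset of $\R$.
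\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:stab} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), and let $L$, $L'$ be among the representatives. The inclusion of $\pi(L')$, with the cosets $\lambda_j=P'_j$, is a coloring of $L'$ by $X_\infty$ with value $z(L')$. So $L$ has a coloring $(\rho,\lambda_1,\dots,\lambda_n)$ with this value.

Project $\rho$ to the factor $\pi(L')$. If $\lambda_i$ is a coset of some $P'_j$, project it as well. Otherwise the projection kills $\rho(P_i)$, and we replace $\lambda_i$ by any coset of $P'_1$ in $\pi(L')$. By Proposition~\ref{prop:formula}, this is a coloring by $X(\cS(L'))$. Its value is the component of the original value in $A(\cS(L'))$, which is $z(L')$. Thus $L$ dominates $L'$. By symmetry and Proposition~\ref{prop:rigid}, (1) holds.
\end{proof}

\section{For handlebody-links of fixed genus}\label{sec:genus}

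In this section we examine when stabilization can be removed from Theorem~\ref{thm:main}. Recall that the number of components and the total genus are read from two finite MCQs.

\begin{theorem}\label{thm:complete}
Suppose that $\partial E$ is incompressible in $E$, or that all components of $L$ have genus one, or that $L$ is a handlebody-knot of genus two. Let $L'$ have the same number of components, the same total genus and the same support of $\Phi_{\theta_\infty}$. Then $L'$ is equivalent to $L$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:core}, we may assume that $L_i$ and $L'_i$ come from Heegaard splittings of the same $V_i$.

In the first two cases, either $V_i$ is $L_i$ with a collar added, or $V_i=S^3$ and $L_i$ is an unknotted solid torus. So $g(L'_i)\ge g(L_i)$, and equality holds because the total genera agree. Then $B'_i$ is a collar of $\partial V_i$, or $L_i'$ is an unknotted solid torus, respectively. Hence $L'$ is equivalent to $L$.

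In the third case, the boundary of $V=V_1$ is a surface of genus two, is empty, or consists of one or two tori. The first possibility has just been treated. If $\partial V$ is empty, then $V=S^3$. If it is one torus, then it is incompressible in $Q$, so $V$ is a solid torus. In both situations the genus two splitting is unique \cite{W2,ST}.

If there are two tori, then $Q$ consists of two knot exteriors $Q_1$ and $Q_2$, with complementary solid tori $R_1$ and $R_2$. One of the tori compresses in $V$, since otherwise its group would inject into $\pi_1S^3$. So $V$ is reducible. By Haken's lemma \cite{CG}, an essential sphere meets $\partial L$ in one circle, and it must separate $Q_1$ from $Q_2$. The splitting is thus a connected sum of genus one splittings of $R_1$ and $R_2$, and $L$ is the boundary connected sum of the knotted solid tori $R_1$ and $R_2$. The same holds for $L'$.
\end{proof}

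Next we show that genus two is the limit. We use two of the unknotting tunnels of a torus knot, which were classified in \cite{BRZ}. Let $K$ be the $(5,2)$ torus knot on a Heegaard torus of $S^3$. Its group is $\Gamma_K=\langle x,y\mid x^5=y^2\rangle$, where $x$ and $y$ are the cores of the two solid tori. The peripheral subgroup $T$ is generated by $x^5$ and a meridian $x^ay^b$, where $2a+5b=\pm1$. Let $\tau$ and $\tau'$ be the arcs in $E(K)$ that run from $K$ straight to the core $x$ or $y$, respectively, once around it, and back. Removing a neighborhood of either arc from $E(K)$ leaves a handlebody of genus two.

For $r\ge0$, let $V^r$ be the union of $E(K)$ and a neighborhood of $r$ disjoint proper arcs in the solid torus around $K$. We take their ends near the base point and away from $\tau\cup\tau'$. Let $B_\tau\subset V^r$ be a regular neighborhood of $\partial V^r\cup\tau$, and define $B_{\tau'}$ likewise.

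\begin{lemma}\label{lem:tunnel}
No self-homeomorphism of $V^r$ carries $B_\tau$ onto $B_{\tau'}$.
\end{lemma}

\begin{proof}
We have $\pi_1V^r=\Gamma_K*F$ with $F$ free, and the image of $\pi_1\partial V^r$ is $U=T*F$. Suppose that such a homeomorphism exists. Up to isotopy, $B_\tau$ has only one non-separating disk, the cocore of $\tau$ (see \cite[Section 2]{BV}), and the same is true of $B_{\tau'}$. So $\tau$ is sent to an arc homotopic to $\tau'$, with ends moving in $\partial V^r$. We obtain an automorphism $\alpha$ of $\Gamma_K*F$ with $\alpha(U)=U$ and $\alpha(x)\in Uy^{\pm1}U$.

By the Kurosh theorem, $\alpha(\Gamma_K)=u\Gamma_Ku^{-1}$ for some $u$. The non-trivial subgroup $\alpha(T)$ of $U$ fixes only the vertex $u\Gamma_K$ of the Bass--Serre tree. This vertex must lie in the $U$-invariant subtree spanned by the $U$-translates of $\Gamma_K$ and $F$. Hence $u\in U\Gamma_K$. After conjugating by an element of $U$, we have $\alpha(\Gamma_K)=\Gamma_K$ and $\alpha(T)=\alpha(\Gamma_K\cap U)=T$. Retracting to $\Gamma_K$ gives $\alpha(x)\in Ty^{\pm1}T$. Therefore $TxT$ contains $\alpha^{-1}(y)^{\pm1}$, which has order two modulo the center.

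The quotient of $\Gamma_K$ by its center is $\Z/5*\Z/2$. The image of $T$ in it is generated by $x^ay$, where $a\equiv\pm2\pmod5$. Every element of the image of $TxT$ is conjugate to some $x(x^ay)^k$. For $k=0$ this has order five. For $k\neq0$ its cyclically reduced length is $2|k|$, since $1\pm a\not\equiv0\pmod5$, so it has infinite order. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:genus}
For every $g\ge3$ there are inequivalent handlebody-knots $L$ and $L'$ of genus $g$ with the following properties. For all $X$ and $Y$, the supports of $\cH(L)$ and $\cH(L')$ agree. If every $G_\lambda$ is finite, and in particular if $X$ is finite, then $\cH(L)=\cH(L')$.
\end{theorem}

\begin{proof}
Let $r=g-2$. By \cite{Myers}, any non-empty family of proper arcs in a solid torus is homotopic, relative to its ends, to one whose exterior is irreducible and has incompressible boundary. We use such a family to form $V^r$, and let $Q$ be the closure of $S^3-V^r$. The closures $L$ and $L'$ of $V^r-B_\tau$ and $V^r-B_{\tau'}$ are handlebodies of genus $2+r=g$. Both have core $Q$, so they are stably equivalent, and Proposition~\ref{prop:stab} applies. By the uniqueness of the compression bodies, an equivalence between them could be isotoped to carry $B_\tau$ onto $B_{\tau'}$. It would then preserve $V^r$, contrary to Lemma~\ref{lem:tunnel}.
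\end{proof}

\section{For finite multiple conjugation quandles}\label{sec:finite}

In this section we examine how far $X_\infty$ can be replaced by finite MCQs.

\subsection{Hyperbolic handlebody-knots}

We write $\widehat\Gamma$ for the profinite completion of $\Gamma$, and use a bar for the closure of a subgroup in it. The following results are used, where $\Gamma$ is the fundamental group of a closed orientable hyperbolic $3$-manifold.
\begin{itemize}
\item[(i)] A closed orientable $3$-manifold whose group has profinite completion $\widehat\Gamma$ is hyperbolic \cite{WZ1,WZ2}.
\item[(ii)] $\Gamma$ induces the full profinite topology on each finitely generated subgroup (see \cite{AFW}). The closure of a malnormal quasiconvex subgroup is malnormal in $\widehat\Gamma$ \cite[Section 3]{WZ1}.
\item[(iii)] Lattices in $\mathrm{PSL}(2,\mathbb C)$ with isomorphic profinite completions are isomorphic, and $\Out(\Gamma)\to\Out(\widehat\Gamma)$ is bijective. This is the main result of the preprint \cite{Xu}.
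\end{itemize}

\begin{theorem}\label{thm:hyp}
Let $L$ be a handlebody-knot of genus at least two whose exterior is hyperbolic with totally geodesic boundary. Let $L'$ be any handlebody-link. If $\Phi_\theta(L)=\Phi_\theta(L')$ for every $2$-cocycle $\theta$ of every finite MCQ with finite coefficients, then $L'$ is equivalent to $L$.
\end{theorem}

\begin{proof}
The link $L'$ has one component, and we omit the index $i$. We begin with a marked version of the counting argument of \cite{DFPR}; compare \cite{BS,Darne}. Let $\cS=(\Gamma_0,(P_0,N_0))$ be a finite system, and let $z_0\in H_2(P_0;\Z)$. By Proposition~\ref{prop:formula}, the multiplicity of $z_0$ in $\Phi_{\theta_\cS}(L)$ is $[\Gamma_0:P_0]$ times the number of homomorphisms
\[ \rho:(\pi,P,N)\to(\Gamma_0,P_0,N_0)\quad\text{with }\rho_*z=z_0. \]
Sort these by their image triples and by the class of $z$ in $H_2(\rho(P);\Z)$. Induction on $|\Gamma_0|+|P_0|+|N_0|$ shows that $L$ and $L'$ also have equally many such $\rho$ that are onto in all three entries.

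Apply this to each finite quotient $q$ of $\pi'$, marked by $q(P')$, $q(N')$ and $q_*z'$. The resulting non-empty finite sets form an inverse system. An element of the limit is an epimorphism $\Psi:\widehat\pi\to\widehat{\pi'}$ such that
\begin{equation}\label{psi}
\Psi(\overline P)=\overline{P'},\qquad\Psi(\overline N)=\overline{N'},\qquad(q\Psi)_*z=q_*z'\in H_2(q(P');\Z)
\end{equation}
for all $q$. There is also an epimorphism in the other direction, and finitely generated profinite groups are Hopfian. So $\Psi$ is an isomorphism.

Let $\Gamma=\pi*_P\pi$ and $\Gamma'=\pi'*_{P'}\pi'$ be the groups of the doubles of $E$ and $E'$. Let $\iota$ and $\iota'$ be the involutions that exchange the factors. A homomorphism from $\Gamma$ to a finite group is a pair of homomorphisms from $\widehat\pi$ that agree on $\overline P$. Hence $\Psi$ extends to an isomorphism $\widehat\Gamma\to\widehat{\Gamma'}$ that carries $\iota$ to $\iota'$. By (i), the double of $E'$ is hyperbolic. So $E'$ has no essential sphere, disk, annulus or torus, and by Thurston's theorem it is hyperbolic with totally geodesic boundary.

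By (iii), the extended $\Psi$ is the completion of an isomorphism $h:\Gamma\to\Gamma'$, followed by conjugation by some $v\in\widehat{\Gamma'}$. Moreover $h\iota h^{-1}$ and $\iota'$ agree in $\Out(\Gamma')$. By Mostow rigidity, $h$ is induced by an isometry of the doubles that conjugates one reflection to the other. This isometry carries $\Sigma$ onto $\Sigma'$. After changing $h$ by an inner automorphism of $\Gamma'$, we have $h(P)=P'$, and $h|_P$ is induced by a homeomorphism $f:\Sigma\to\Sigma'$. Composing the isometry with the reflection if necessary, we see that $f$ extends to a homeomorphism $E\to E'$.

Now $v$ normalizes $\overline{P'}$. Since $\Sigma'$ is embedded, separating and totally geodesic, $P'$ is malnormal and quasiconvex. So $v\in\overline{P'}$ by (ii). By \eqref{psi}, the subgroups $h(N)$ and $N'$ have the same closure in $\overline{P'}=\widehat{P'}$. The quotient of $P'$ by either of them is free, hence residually finite, and so $h(N)=N'$. By Dehn's lemma, $f$ extends to a homeomorphism $L\to L'$.

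If $f$ reversed orientation, then \eqref{psi} would give $2q_*z'=0$ for all $q$. But $P'$ has a quotient $(\Z/3)^2$ in which $z'$ has an image of order three. By (ii), this quotient factors through some $q(P')$. Hence $f$ preserves orientation, and its two extensions form an equivalence.
\end{proof}

\subsection{Links that no finite MCQ distinguishes}

Let $X$ and $Y$ be finite, and let $\theta$ be a $2$-cocycle with values in the unit circle $U(1)$, written multiplicatively. Put $Z_\theta(D)=\sum_C\theta(W(D;C))$. A tangle diagram directed downward defines a matrix in the same way. Its columns and rows are indexed by the \textit{states} $(y;x_1,\dots,x_k)$ at the top and bottom, where $y$ is the color of the leftmost region. Stacking tangles multiplies the matrices. Reflection in a horizontal line negates all local chains, so it gives the adjoint matrix.

Consider the following tangle with two strands at the top and three at the bottom. Split both strands, apply two positive crossings to the middle two, and merge the left two. Its colors are
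\[ (ua,\;bw)\to(u,a,b,w)\to(u,\;a*b,\;b*(a*b),\;w)\to(u(a*b),\;b*(a*b),\;w). \]
Let $\mathsf B$ be its matrix. Let $\mathfrak t$ be this tangle followed by its reflection, so that $\mathfrak t$ has the matrix $\mathsf T=\mathsf B^*\mathsf B$.

\begin{lemma}\label{lem:inv}
The matrix $\mathsf T$ is invertible.
\end{lemma}

\begin{proof}
It suffices to show that $\mathsf B$ is injective. Consider the rows indexed by the states $(y;x_1,e,x_2)$, where $x_1\in G_\lambda$, $x_2\in G_\mu$ and $e=e_\mu$. In a coloring with this bottom state, $b$ lies in $G_\mu$ and $b*(a*b)$ is an identity element. So $b=e$, the top state is $(y;x_1,x_2)$, and $a$ is any element of $G_\lambda$ with $e*a=e$. The local chains of the two left vertices cancel. With $y'=y*u$, the others add up to
\[ -\br{y*x_1}\br{e,x_2}+\br{y'}\br a\br e+\br{y'}\br e\br a. \]
By \eqref{d2} and \eqref{d3}, the sum of the last two terms is the boundary of $\br{y'}\br{e,e}\br a-\br{y'}\br a\br{e,e}$. Hence the weight does not depend on $a$. The value $a=e_\lambda$ is always allowed. So these rows form a diagonal matrix with non-zero diagonal entries.
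\end{proof}

\begin{theorem}\label{thm:finite}
There are three-component handlebody-links $L$ and $L'$ that are not stably equivalent, although $\cH(L)=\cH(L')$ for every finite MCQ $X$ and every finite $X$-set $Y$.
\end{theorem}

\begin{proof}
Let $S$ be a Heegaard surface of the torus knot exterior $E(K)$. Remove from $S^3$ thin neighborhoods of $S$, of $\partial E(K)$, and of a vertical arc joining them in the compression body. What remains is a handlebody-link $L(S)$ with components of genera $g(S)$, $g(S)+1$ and $1$. It is non-split, and its core consists of product neighborhoods of $S$ and $\partial E(K)$.

Let $S$ and $S'$ be the genus two surfaces given by $\tau$ and $\tau'$, and put $L=L(S)$ and $L'=L(S')$. A homeomorphism of $S^3$ between the cores would give a homeomorphism of $E(K)$ that carries $B_\tau$ onto $B_{\tau'}$. By Lemmas~\ref{lem:core} and~\ref{lem:tunnel} with $r=0$, the links are not stably equivalent.

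Take a small ball that meets $S$ in an equatorial disk. Choose a diagram $D_0$ of $L$ in which this ball is a box with two parallel downward strands, the left one in the first component and the right one in the second. Let $D_k$ be obtained by inserting $k$ copies of $\mathfrak t$ in the box. Define $D'_k$ from $L'$ in the same way.

One insertion adds an unknotted handle to the second component. It also adds two parallel handles to the first component, each encircling the new handle once. Sliding one of these over the other turns it into a stabilization of the first component. The remaining two clasped handles are those produced by stabilizing the Heegaard surface $S$ in the ball. Hence $D_k$ presents $L(S_k)$ with its first component stabilized $k$ times, where $S_k$ is the $k$-fold stabilization of $S$. By the Reidemeister--Singer theorem, $S_k$ and $S'_k$ are isotopic for all $k$ beyond some $k_0$. So $Z_\theta(D_k)=Z_\theta(D'_k)$ for $k\ge k_0$.

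Let $\mathsf K$ and $\mathsf K'$ be the matrices of weighted colorings of the two diagrams outside the box. Then
\[ Z_\theta(D_k)-Z_\theta(D'_k)=\operatorname{tr}\bigl((\mathsf K-\mathsf K')\mathsf T^k\bigr)\qquad(k\ge0). \]
By Lemma~\ref{lem:inv} and the Cayley--Hamilton theorem, the identity matrix is a linear combination of the powers $\mathsf T^k$ with $k\ge k_0$. Therefore $Z_\theta(D_0)=Z_\theta(D'_0)$. Since $U(1)$ is divisible, every character of $H_2(X)_Y$ is induced by some $\theta$. Characters separate the finite multisets in an abelian group, so $\cH(L)=\cH(L')$.
\end{proof}

The links of Theorem~\ref{thm:finite} are distinguished by $\theta_\infty$. Thus infinite MCQs cannot be omitted from Theorem~\ref{thm:main}.

\section{Towards a classification by multisets}\label{sec:open}

Theorem~\ref{thm:main} describes the supports of the invariants completely. Two questions about multiplicities are not settled here. First, the cancellation in Proposition~\ref{prop:stab}(2) needs finite groups $G_\lambda$. We do not know whether the multiplicities for an MCQ with infinite groups can separate the handlebody-knots of Theorem~\ref{thm:genus}. Second, we have no topological description of the relation detected by finite MCQs. It is ordinary equivalence for the handlebody-knots of Theorem~\ref{thm:hyp}. In general it allows stabilizations, and also the changes of a surface in the core used in Theorem~\ref{thm:finite}. It would be of interest to know whether operations of these two kinds generate it.

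\end{document}
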